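\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ }

\begin{document}
\title{The Kutta Condition in the Small Viscosity Limit of Steady Navier--Stokes Equations near a Wedge with Slip Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study whether vanishing viscosity enforces the Kutta condition at a sharp edge of positive angle, for the steady two-dimensional Navier--Stokes equations with slip conditions. The answer depends on the angle. If the solid wedge is sharper than $\pi/4$, every weak limit of solutions which are bounded in $L^3$ near the edge and have bounded vorticity on the boundary satisfies the Kutta condition. No structure is assumed for the limit, and the estimate is quantitative in the viscosity. If the wedge is close to flat, this statement is false: in a channel with a small sharp bend we construct solutions which converge to the potential flow with infinite velocity at the edge. The first result rests on a one-sided bound for the vorticity created at the edge, and on a multiplier for which the nonlinear term has a positive kernel. The second is obtained by solving a nonlinear corner layer problem together with its wake.
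\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2\simeq\mathbb C$ be a domain with a sharp edge at the origin,
\[
\Omega\cap\{|z|<1\}=\Q:=\{0<|z|<1,\ 0<\arg z<\Theta\},\qquad \pi<\Theta<2\pi ,
\]
so that the solid is locally a wedge of angle $2\pi-\Theta$. Consider the steady Navier--Stokes equations
\begin{equation}\label{NS}
\u\cdot\nabla\u+\nabla p=\nu\Delta\u,\qquad \nabla\cdot\u=0\quad\text{in }\Omega,
\end{equation}
with the frictionless Navier conditions
\begin{equation}\label{slip}
\u\cdot\vec n=0,\qquad (D(\u)\vec n)\cdot\vec\tau=0\quad\text{on the two faces of }\Q .
\end{equation}
Here $\nu\in(0,1]$ is the viscosity and $D(\u)$ is the symmetric gradient. By a solution we mean one that is smooth in $\Omega$ and up to the open faces, and has finite dissipation at the edge, that is, $\u\in H^1(\Q)$. We put $\nabla^\perp=(\partial_2,-\partial_1)$ and $\omega=\partial_2u_1-\partial_1u_2$. In $\Q$ one has $\u=\nabla^\perp\psi$ and $\Delta\psi=\omega$, and \eqref{slip} means that $\psi=\omega=0$ on the faces.

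About the rest of the boundary we only assume that, for a constant $M$,
\begin{equation}\label{M}
\limsup|\omega|\le M\quad\text{at every point of }\partial\Omega\setminus\{0\}\text{, and at infinity if $\Omega$ is unbounded.}
\end{equation}
This covers straight slip walls, the free condition $\omega=0$ on curved walls, and inlets and outlets with prescribed bounded vorticity. It also covers any Navier condition on smooth parts of the boundary along which the velocity stays bounded.

Set $\lambda=\pi/\Theta\in(\frac12,1)$. The stream function of a potential flow behaves like $K|z|^\lambda\sin(\lambda\arg z)$ at the edge, so the velocity is unbounded unless $K=0$. For a general field $\u=\nabla^\perp\psi$ with $\psi=0$ on the faces, define
\begin{equation}\label{K}
K(\u;\varrho)=\frac{2}{\Theta\varrho^{\lambda}}\int_0^\Theta\psi(\varrho e^{i\varphi})\sin\lambda\varphi\d\varphi .
\end{equation}
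We say that $\u$ satisfies the \emph{Kutta condition} if $K(\u;\varrho)\to0$ as $\varrho\to0$. For potential flows this is the classical requirement of bounded velocity, which fixes the circulation and the lift of an airfoil.

The Kutta condition is traditionally explained as the trace left by viscosity in the limit $\nu\to0$; see the review of Crighton \cite{Cr}. For no-slip walls this explanation is supported by the formal trailing-edge expansions of Riley and Stewartson \cite{RS} and of Brown and Stewartson \cite{BS}. The Euler equations do not impose it: the weak solutions of G\'erard-Varet and Lacave \cite{GL} and of Lacave \cite{La} are in general unbounded at such an edge. Elling \cite{El} studied obstructions to irrotational flow around bodies with protruding corners. With Navier conditions on a smooth boundary, the unsteady inviscid limit was established in \cite{CMR,IP,IS,MR}. For steady flows, Chen, Wang and Wang \cite{CWW} justified it in a periodic channel, and Leray's problem in smooth distorted channels was treated at fixed viscosity in \cite{LPY,SWX}. At a convex right angle, Guo and Wang \cite{GW} used a nonlinear corner layer in stretched variables to describe the unsteady limit; the layer in Section \ref{sec-layer} is of this nature, on a different scale. All these viscous results concern geometries in which the inviscid velocity is bounded. We know of no earlier proof or disproof of the Kutta condition from the Navier--Stokes equations at an edge of positive angle.

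The purpose of this paper is to decide this question for the steady slip problem, in the form in which it is usually stated, namely for all sharp edges. We show that the condition holds at every wedge sharper than $45^\circ$, which includes the trailing edges of ordinary airfoils, and that it can fail at blunt ones. Our first result is the following.

\begin{theorem}\label{thm-1}
Let $\frac{7\pi}4<\Theta<2\pi$ and $M,A_0\ge0$. There are $a,C>0$, depending only on $\Theta,M,A_0$, with the following property. If $\u^\nu$ is a solution of \eqref{NS}--\eqref{M} and
\begin{equation}\label{H}
\text{either}\quad\|\u^\nu\|_{L^3(\Q)}\le A_0,\qquad\text{or}\quad\|\u^\nu\|_{L^1(\Q)}+\nu\|\omega^\nu\|_{L^2(\Q)}^2\le A_0,
\end{equation}
then
\begin{equation}\label{main}
|K(\u^\nu;\varrho)|\le C\big(\varrho^a+\nu^{1-3\lambda/2}\big),\qquad 0<\varrho\le\tfrac1{16}.
\end{equation}
Consequently, if a sequence of such solutions converges weakly in $L^1(\Q)$ to $\u$ as $\nu\to0$, then $\u$ satisfies the Kutta condition. If moreover the vorticity of $\u$ is bounded near the edge, then $\u(z)\to0$ as $z\to0$.
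\end{theorem}

\begin{remark}
The limit may contain vortex sheets or separated regions. If it is an irrotational flow past an airfoil, its circulation must be that of Kutta and Joukowski. When $M=0$, the first bound in \eqref{H} is only a choice of units, because $(\u/U,\,p/U^2)$ is a solution with viscosity $\nu/U$.
\end{remark}

To describe the opposite behavior, let $0<\delta<\pi$ and let $\Omega_\delta$ be the image of the strip $\{0<\operatorname{Im}w<\frac\pi2\}$ under the Schwarz--Christoffel map
\begin{equation}\label{SC}
z(w)=\int_0^w(\tanh w')^{\delta/\pi}\d w' .
\end{equation}
This is a channel of width $\frac\pi2$ with straight walls, bent once through the angle $\delta$. Its inner corner is an edge with $\Theta=\pi+\delta$, and its outer corner is convex. The potential flow $\u^0=\nabla^\perp\operatorname{Im}w(z)$ is uniform at both ends. It violates the Kutta condition, and $|\u^0|$ is comparable to $|z|^{\lambda-1}$ near the edge.

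\begin{theorem}\label{thm-2}
There are $\delta_0,\nu_0,C>0$ such that for $0<\delta<\delta_0$ and $0<\nu\le\nu_0$ the equations \eqref{NS} in $\Omega_\delta$, with \eqref{slip} on all walls, have a solution $\u^\nu$ with the following properties. It is smooth except at the two corners, belongs to $H^1$ on bounded sets, satisfies \eqref{M} with $M=0$, and
\begin{equation}\label{main2}
|\u^\nu-\u^0|\le C\Big(\frac{\nu}{\nu+|w(z)|}\Big)^{1/12}|\u^0|\quad\text{in }\Omega_\delta,\qquad
\nu\int_{\Omega_\delta}|\omega^\nu|^2\le C\nu^{1-2\delta/\pi}.
\end{equation}
In particular, both bounds in \eqref{H} hold uniformly in $\nu$, and $\u^\nu\to\u^0$ in $L^3(\Q)$. The limit does not satisfy the Kutta condition.
\end{theorem}

\begin{remark}
The two theorems exhibit a change of behavior within one family of polygonal channels. The potential flow in $\Omega_\delta$ is a small viscosity limit for $\delta<\delta_0$. For $\delta>\frac{3\pi}4$ it is not even a weak limit of solutions satisfying \eqref{M} and \eqref{H}.
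\end{remark}

\begin{remark}
We do not determine what happens for $\delta_0\le\Theta-\pi\le\frac{3\pi}4$, a range which contains the square corner, and $\delta_0$ is not computed. Steadiness and the slip condition are both used to obtain a one-sided bound for the vorticity. We make no claim about unsteady or no-slip flows.
\end{remark}

The paper is arranged as follows. In Section 2 we pass to conformal variables and describe the corner layer formally. Section 3 contains the sign property and the uniform estimates near the edge. Theorem \ref{thm-1} is proved in Section 4. There we symmetrize the Biot--Savart kernel as in the work of Delort and Schochet \cite{De,Sc}, and exploit its sign for vorticity of one sign near a wall, as in \cite{ISG}. In Section 5 we solve the corner layer problem and prove Theorem \ref{thm-2}. The Appendix collects the facts about the Laplacian that are used.

\section{Formal analysis near the edge}

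\step{(1) Conformal variables.}
Let $z=z(\zeta)$ be conformal, where $\zeta=\xi+i\eta=re^{i\theta}$, and put $W=|z'(\zeta)|^2$. Steady advection and diffusion are conformally invariant, an observation which goes back to Boussinesq (see \cite{Ba}). Thus the vorticity form of \eqref{NS} is exactly
\begin{equation}\label{conf}
\Delta\psi=W\omega,\qquad \mathbf b\cdot\nabla\omega=\nu\Delta\omega,\qquad \mathbf b=(\psi_\eta,-\psi_\xi),
\end{equation}
and $|\u|=W^{-1/2}|\mathbf b|$. The map $\zeta=z^\lambda$ sends $\Q$ to $B_1^+$, where $B_R^+=\{r<R,\ \eta>0\}$. For this map,
\[
W=\lambda^{-2}r^\gamma,\qquad \gamma=\frac{2\Theta}{\pi}-2\in(0,2).
\]
Throughout the paper we write
\[
\kappa=\frac{\eta}{r^2}=\frac{\sin\theta}{r}.
\]

\step{(2) The source of vorticity.}
At positive viscosity, $\u\in H^1(\Q)$ forces $\psi_\eta(0)=0$. The price is a singular multiple of $\kappa$ in the vorticity, as for a hinged plate with a concave corner \cite{NS}. Hence the edge emits vorticity although $\omega=0$ on both faces. The question is whether this vorticity cancels the singularity of the outer flow on a fixed scale, or only on a scale that shrinks with $\nu$.

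\step{(3) The corner layer and its wake.}
Suppose that the outer flow is $\psi\approx\eta$. Convection and diffusion balance at $r\sim\nu$. After stretching by $\nu$ and normalizing $\omega$, one obtains the nonlinear problem
\[
\Delta\psi=r^\gamma\sigma,\quad \mathbf b\cdot\nabla\sigma=\Delta\sigma\quad(\eta>0),\qquad \psi=\sigma=0\quad(\eta=0,\ \xi\ne0),
\]
with $\psi_\eta(0)=0$ and $\mathbf b\to(1,0)$ at infinity. Far downstream one expects $\sigma$ to be a multiple of $\eta\,\xi^{-3/2}e^{-\eta^2/4\xi}$, which produces a velocity defect of order $\xi^{\gamma-1/2}$. This suggests that the layer can be matched to the outer flow only when $\gamma<\frac12$, that is, $\Theta<\frac{5\pi}4$. The discussion in (2) and (3) is heuristic, and the proofs do not rely on it.

\section{Estimates near the edge}

In Sections 3 and 4 the assumptions of Theorem \ref{thm-1} are in force, so that $\frac32<\gamma<2$. We use $\zeta=z^\lambda$ and drop the index $\nu$. Except in Lemma \ref{lem-sign}, constants depend only on $\Theta,M,A_0$.

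\subsection{A one-sided bound for the vorticity}

\begin{lemma}\label{lem-sign}
For each fixed solution there is $\alpha\in\R$ such that $\omega-\alpha\kappa$ is bounded near the origin. Moreover, either $\omega\ge-M$ in $\Omega$ or $\omega\le M$ in $\Omega$.
\end{lemma}

\begin{proof}
Extend $\psi$ and $\omega$ oddly in $\eta$. Then $\nu\Delta\omega=\nabla\cdot(\omega\mathbf b)$ in the punctured disk. Since $\u\in H^1(\Q)$, we have $W^{1/2}\omega\in L^2(\mathrm d\zeta)$. By the Sobolev and H\"older inequalities, $|\u|\in L^q(\mathrm d\zeta)$ for every $q<\infty$. Hence $f=\omega\mathbf b\,\mathbf 1_{r<1/2}$, whose modulus is at most $W^{1/2}|\omega||\u|$, lies in $L^q$ for every $q<2$.

Let $v$ be the Newtonian solution of $\nu\Delta v=\nabla\cdot f$. It is odd in $\eta$ and locally in $L^q$ for all $q<\infty$. The difference $\omega-v$ is odd and harmonic for $0<r<\frac12$, and it lies in $L^2(r^\gamma\mathrm d\zeta)$. As $\gamma<2$, the only singular mode $r^{-n}\sin n\theta$ in this space is $\kappa$. Therefore $\omega=\alpha\kappa+v+O(1)$ near the origin, and there
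\[
|f|\le C\big(r^{\gamma/2-1}+|v|+1\big)|\u| .
\]
It follows that $f\in L^q$ for some $q>2$, so $v$ is bounded. This proves the first assertion.

Suppose that $\alpha\ge0$, and let $h=(-M-\varepsilon-\omega)_+$ with $\varepsilon>0$. This function is bounded. By \eqref{M}, its support is bounded and meets $\partial\Omega$ at most at the origin. Let $\phi$ be a smooth cutoff which vanishes near the origin and equals one outside $\Q$. Testing the vorticity equation in $\Omega$ with $\phi^2h$ gives
\[
\nu\int|\nabla(\phi h)|^2=\nu\int h^2|\nabla\phi|^2+\int h^2\phi\,\u\cdot\nabla\phi .
\]
For logarithmic cutoffs one has $\phi\to1$ and $\|\nabla\phi\|_{L^2}\to0$. Thus $h=0$, and $\omega\ge-M$. If $\alpha\le0$, the same argument applies to $-\omega$.
\end{proof}

The reflection $\psi(\xi,\eta)\mapsto-\psi(-\xi,\eta)$ preserves \eqref{conf} in $B_1^+$ and changes the signs of $\omega$ and $K$. We may therefore assume that
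\[
m:=W(\omega+M)\ge0\quad\text{in }B_1^+ .
\]
Since $\gamma>1$, Lemma \ref{lem-sign} shows that $m$ is bounded near the origin for each fixed $\nu$.

\subsection{Uniform bounds}

The normals to the two faces are linearly independent. Poincar\'e's inequality on the arcs $|z|=\mathrm{const}$ therefore gives, for $f\in H^2(\Q)$ vanishing on the faces,
\begin{equation}\label{Hardy}
\big\||z|^{-2}f\big\|_{L^2(\Q)}+\big\||z|^{-1}\nabla f\big\|_{L^2(\Q)}\le C\|\nabla^2f\|_{L^2(\Q)} .
\end{equation}
In particular, such an $f$ is an $H^2$ limit of functions of the same kind which vanish near the origin. If $f$ also vanishes near $|z|=1$, the vorticity equation and \eqref{slip} yield
\begin{equation}\label{weak}
\int_\Q\omega\,\u\cdot\nabla f\d z+\nu\int_\Q\omega\,\Delta f\d z=0 .
\end{equation}
Both integrals keep their form in the variable $\zeta$, with $\mathbf b$ in place of $\u$.

\begin{lemma}\label{lem-bounds}
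One has
\[
\int_{B_1^+}|\psi|\d\zeta+\nu\int_{B_{3/4}^+}W\omega^2\d\zeta+\nu\int_{B_{1/2}^+}W\frac{|\u|^2}{|z|^2}\d\zeta\le C .
\]
\end{lemma}

\begin{proof}
We have $\|\psi\|_{L^2(\Q)}\le C\|\u\|_{L^1(\Q)}$, and the Jacobian $\lambda^2|z|^{2\lambda-2}$ belongs to $L^2(\Q)$. This bounds the first term.

The second term needs an argument only under the first alternative in \eqref{H}. Take $f=\phi^2\psi$ in \eqref{weak}, where $\phi\ge0$ is a smooth radial cutoff which equals one on the preimage of $B_{3/4}^+$ and satisfies $|\nabla\phi|^2\le C\phi$. By Young's inequality,
\[
\frac\nu2\int\phi^2\omega^2\le C\nu\|\psi\|_{H^1(\Q)}^2+\Big|\int\Delta\psi\,\nabla\psi\cdot V\Big|,\qquad V=\psi\nabla^\perp\phi^2 .
\]
The field $V$ vanishes on the faces. The last integral thus equals $\int\big(\frac12|\nabla\psi|^2\nabla\cdot V-\nabla\psi\cdot(\nabla V)\nabla\psi\big)$, which is bounded by $C\|\u\|_{L^3(\Q)}^3$.

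For the third term, multiply $\psi$ by a radial cutoff which equals one on the preimage of $B^+_{1/2}$ and is supported in that of $B^+_{3/4}$. Apply Lemma \ref{lem-G}(1) and \eqref{Hardy} to the product. The commutator is supported away from the edge, where it is controlled by the usual local estimates.
\end{proof}

\subsection{The coefficient of the singularity}

Let $G$ be the Green function of $-\Delta$ in the upper half-plane. Define
\[
\Phi=\int_{B_{3/4}^+}G(\cdot,\zeta')\,m(\zeta')\d\zeta',\qquad \Psi=\psi+\Phi,\qquad \mathrm d\mu=\frac1\pi\,m\kappa\,\mathbf 1_{B^+_{3/4}}\d\zeta,
\]
and put $N(R)=\mu(B_R^+)$.

\begin{lemma}\label{lem-dec}
One has $\|\Psi\|_{C^2(\overline{B_{1/2}^+})}\le C$, and the total mass of $\mu$ equals $\Psi_\eta(0)$. For $R=\varrho^\lambda\le\frac14$,
\begin{equation}\label{KN}
|K(\u;\varrho)|\le N(R)+CR .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation $\Delta\psi=m-MW$ with $\eta$ times a radial cutoff. As $m\ge0$, this gives $\int_{B^+_{3/4}}m\eta\le C$. Since $\int_{B_1^+}G(\zeta,\zeta')\d\zeta\le C\eta'$, both $\Phi$ and $\Psi$ are bounded in $L^1(B_1^+)$. In $B_{3/4}^+$ we have $\Delta\Psi=-MW$, and $\Psi=0$ on $\eta=0$. The Schauder estimates give the $C^2$ bound.

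In the variable $\zeta$, the quantity \eqref{K} is $\frac2{\pi R}\int_0^\pi\psi(Re^{i\theta})\sin\theta\d\theta$. By \eqref{mean},
\[
K(\u;\varrho)=\Psi_\eta(0)+O(R)-\int\min\{1,r^2/R^2\}\d\mu .
\]
For fixed $\nu$, the function $\psi\in H^2(\Q)$ is H\"older continuous with every exponent less than one, so the left side tends to zero with $\varrho$. Hence $\int\mathrm d\mu=\Psi_\eta(0)$. Substituting this back gives \eqref{KN}.
\end{proof}

\section{Justification of the Kutta condition}

By \eqref{KN}, it remains to show that $\mu$ cannot concentrate at the origin as $\nu\to0$. Fix a smooth nonincreasing function $\chi_0$ with $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. For $0<R\le\frac14$, set
\[
\chi=\chi_0(r/R),\qquad F_R=\tfrac12\,\chi\,r^\gamma\sin2\theta,\qquad I(R)=\lambda^{-2}\int\omega\,\mathbf b\cdot\nabla F_R\d\zeta .
\]
In the limiting case of a flat plate, $\gamma=2$, the multiplier $\xi\eta$ gives the classical formula for the leading-edge suction. We estimate $I(R)$ from above by the equation, and from below by the sign of $m$.

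\subsection{The upper bound}

\begin{lemma}\label{lem-up}
For $0<R\le\frac14$ one has $|I(R)|\le C\nu^{2-3\lambda}$.
\end{lemma}

\begin{proof}
In the original variables, $|\nabla_zF_R|\le Cr^\gamma/|z|$. Lemma \ref{lem-bounds} and the Cauchy--Schwarz inequality give
\[
|I(R)|\le CR^\gamma\nu^{-1}.
\]
Let $R_*=\nu^{3\lambda/2}$. Since $\lambda\gamma=2-2\lambda$, this proves the lemma for $R\le R_*$. For $R>R_*$, use \eqref{weak} with $f=F_R-F_{R_*}$:
\[
|I(R)-I(R_*)|\le C\nu\int_{R_*<r<2R}|\omega|\,r^{\gamma-2}\d\zeta\le C\nu^{1/2}R_*^{\gamma/2-1}=C\nu^{2-3\lambda}.\qedhere
\]
\end{proof}

\subsection{The kernel of the nonlinear term}

Let $Y=r^{-\gamma}\nabla^\perp F_R$ and $e=\frac12\big((2-\gamma)\chi-r\partial_r\chi\big)\ge0$. The polar components and the vertical component of $Y$ are
\begin{equation}\label{Y}
Y^r=\frac{\chi\cos2\theta}{r},\qquad Y^\theta=-\frac{(\chi-e)\sin2\theta}{r},\qquad Y^\eta=-L\kappa,\quad L=\chi-2e\cos^2\theta .
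\end{equation}
Since $\int\mathbf b\cdot\nabla F_R=0$, we may replace $\omega$ by $\omega+M$ in $I(R)$. This gives
\[
I(R)=-\int m\,Y\cdot\nabla\psi=-\int m\,Y\cdot\nabla\Psi+\int m\,Y\cdot\nabla\Phi .
\]
By Lemma \ref{lem-dec}, $|\Psi_\xi|\le C\eta$ and $|\Psi_\eta-\Psi_\eta(0)|\le Cr$. Hence
\[
-\int m\,Y\cdot\nabla\Psi=\pi\Big(\int\mathrm d\mu\Big)\int L\d\mu+O\big(RN(2R)\big).
\]
The double integral defining $\int m\,Y\cdot\nabla\Phi$ converges absolutely, because $m$ is bounded on $B_{3/4}^+$. Symmetrizing, we obtain
\begin{equation}\label{IT}
I(R)=\frac\pi2\iint T(\zeta_1,\zeta_2)\d\mu(\zeta_1)\d\mu(\zeta_2)+O\big(RN(2R)\big),
\end{equation}
where a subscript $j$ denotes the value at $\zeta_j$ and
\[
T=L_1+L_2+\frac{\pi}{\kappa_1\kappa_2}\big(Y_1\cdot\nabla_{\zeta_1}G+Y_2\cdot\nabla_{\zeta_2}G\big).
\]

\begin{proposition}\label{prop-T}
Let $\zeta_1\neq\zeta_2$ and $r_1\le r_2$. Then
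\[
T\ge2\gamma-3\quad\text{if }r_2\le R,\qquad T\ge-\frac{CR}{r_2}\quad\text{if }r_2>R,\qquad T=0\quad\text{if }r_1\ge2R .
\]
\end{proposition}

\begin{proof}
The last assertion is clear, so let $r_1<2R$. Put
\[
t=e^{\tau}=\frac{r_1}{r_2}\ \ (\tau=\log t),\qquad c=\cosh\tau,\qquad s=\sinh\tau,\qquad x_j=\cos\theta_j,
\]
and let $D$ be given by \eqref{D}. From \eqref{Y} and \eqref{dG},
\[
\frac{\pi}{\kappa_1\kappa_2}Y_1\cdot\nabla_{\zeta_1}G=-\frac{\chi_1n_1}{2D}+\frac{e_1x_1(cx_1-x_2)}{tD},\qquad n_1=2x_1^2-\frac{2x_1x_2}{t}-\frac{1-t^{-2}}2 .
\]
The other term, with a quantity $n_2$, is obtained by exchanging the indices and replacing $t$ by $1/t$. One checks that
\[
n_1+n_2=2D,\qquad n_1-n_2=2\big(x_1^2-x_2^2+s(2x_1x_2-c)\big).
\]
Consequently
\begin{equation}\label{T}
T=\frac{\chi_1+\chi_2}2-2e_1x_1^2-2e_2x_2^2+\frac{P_1+P_2}{D},
\end{equation}
with
\begin{align*}
P_1&=t^{-1}e_1x_1(cx_1-x_2)+te_2x_2(cx_2-x_1),\\
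P_2&=-\tfrac12(\chi_1-\chi_2)\big(x_1^2-x_2^2+s(2x_1x_2-c)\big).
\end{align*}

\step{The case $r_2\le R$.}
Here $\chi_j=1$ and $e_j=1-\frac\gamma2$, so $P_2=0$. Since $t+t^{-1}=2c$, the term $P_1$ is a square:
\[
P_1=\Big(1-\frac\gamma2\Big)\frac ct\,(x_1-tx_2)^2\ge0 .
\]
Thus $T\ge1-(2-\gamma)(x_1^2+x_2^2)\ge2\gamma-3$.

\step{The case $r_2>R$, $t<\frac14$.}
We have $c=\frac1{2t}(1+O(t^2))$, $s=-c(1+O(t^2))$ and $D^{-1}=c^{-2}(1+O(t))$. Then \eqref{T} gives $T=L_2+O(t)$. Now $L_2$ is bounded and vanishes for $r_2\ge2R$, while $t\le2R/r_2$. Hence $|T|\le CR/r_2$.

\step{The case $r_2>R$, $\frac14\le t\le1$.}
Now $r_2\le8R$, and it suffices to show that $P_1+P_2\ge-CD$. Put $d=x_1-x_2$. By \eqref{D},
\begin{equation}\label{Dlow}
\tau^4+d^2+\tau^2|d|+\tau^2(1-x_1^2)\le CD .
\end{equation}
As a function of $\log r$, $e$ is nonnegative and has a bounded second derivative, so $|r\partial_re|\le C\sqrt e$. Also $|r\partial_r\chi|\le2e$. Taylor's formula yields
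\begin{equation}\label{Gl}
|e_1-e_2|+|\chi_1-\chi_2|\le C\big(\sqrt{e_1}\,|\tau|+\tau^2\big).
\end{equation}
Using \eqref{Dlow} and \eqref{Gl}, we get
\begin{align*}
P_1&=(c-1)\big(t^{-1}e_1x_1^2+te_2x_2^2\big)+\big(t^{-1}e_1x_1-te_2x_2\big)d\\
&\ge\tfrac12e_1\tau^2-C\sqrt{e_1}\,|\tau||d|-CD .
\end{align*}
In $P_2$ we write $2x_1x_2-c=1-2(1-x_1^2)-2x_1d-(c-1)$. The leading contribution $-\frac12(\chi_1-\chi_2)s$ is nonnegative, because $\chi$ is nonincreasing. The remaining ones are bounded by $C\sqrt{e_1}|\tau||d|+CD$. Finally, $C\sqrt{e_1}|\tau||d|\le\frac12e_1\tau^2+C'd^2$, and $d^2\le CD$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1}}

Introduce
\[
\mathcal N(R)=R+\int\min\Big\{1,\frac Rr\Big\}\d\mu,\qquad \mathcal E(R)=R\,\mathcal N'(R)=R+\int_{r>R}\frac Rr\d\mu .
\]
Then $\mathcal N=N+\mathcal E$, $N(2R)\le2\mathcal N(R)$ and $\mathcal N(\frac14)\le C$. Since $\mu\ge0$, Lemma \ref{lem-up}, the identity \eqref{IT} and Proposition \ref{prop-T} give
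\[
(2\gamma-3)N(R)^2\le CN(2R)\,\mathcal E(R)+C\nu^{2-3\lambda}.
\]
The factor $2\gamma-3$ is positive precisely because $\Theta>\frac{7\pi}4$. Therefore $\mathcal N^2\le C\mathcal N\mathcal E+C\nu^{2-3\lambda}$, which implies
\[
\mathcal N(R)\le C_1R\,\mathcal N'(R)+C_1\nu^{1-3\lambda/2},\qquad0<R\le\tfrac14 .
\]
In other words, $R^{-1/C_1}\big(\mathcal N(R)-C_1\nu^{1-3\lambda/2}\big)$ is nondecreasing. Comparing with its value at $R=\frac14$, we find $\mathcal N(R)\le CR^{1/C_1}+C\nu^{1-3\lambda/2}$. Together with \eqref{KN}, this is \eqref{main}.

If $\u^\nu\rightharpoonup\u$ in $L^1(\Q)$, the stream functions converge strongly in $L^1(\Q)$, and the limit $\psi$ vanishes on the faces. As $\lambda<\frac23$, we obtain $|K(\u;\varrho)|\le C\varrho^a$.

Suppose in addition that the vorticity of $\u$ is bounded near the edge. By odd reflection, $\psi\in C^{1,\beta}$ in the variable $\zeta$ for every $\beta<1$. The Kutta condition gives $\nabla\psi(0)=0$. Taking $\beta>\frac\gamma2$, we conclude that $|\u|\le Cr^{\beta-\gamma/2}\to0$. \qed

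\section{Existence for the corner layer problem}\label{sec-layer}

We now prove Theorem \ref{thm-2}. In this section $\gamma=2\delta/\pi\le\frac1{12}$ and $\zeta=w/\nu$, so that $\zeta$ ranges over
\[
\Sigma=\{0<\eta<H\},\qquad H=\frac{\pi}{2\nu}.
\]
We take $\nu\le\nu_0=\frac1{20}$. Constants are absolute unless indicated otherwise. Write the stream function as $\nu\psi(\zeta)$ and the vorticity as $\nu^{-1-\gamma}\sigma(\zeta)$. By \eqref{SC} and \eqref{conf}, we have to solve
\begin{equation}\label{layer}
\begin{cases}
\Delta\psi=W_\nu\sigma,\qquad \mathcal L\sigma:=\mathbf b\cdot\nabla\sigma-\Delta\sigma=0&\text{in }\Sigma,\\
\psi=\eta,\qquad\sigma=0&\text{on }\partial\Sigma\setminus\{0\},\\
\psi_\eta(0)=0,
\end{cases}
\end{equation}
where $\mathbf b=\nabla^\perp\psi$ and $W_\nu=\nu^{-\gamma}|\tanh\nu\zeta|^\gamma$. Let $\mathcal D=\Sigma\cap\{|\zeta-iH|<H/2\}$ be a neighborhood of the outer corner. Then $W_\nu=r^\gamma(1+O(r^2))$ for $r\le1$, and
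\[
W_\nu\le Cr^\gamma\ \text{ outside }\mathcal D,\qquad W_\nu\le Cr^\gamma\big(H/|\zeta-iH|\big)^\gamma\ \text{ in }\mathcal D .
\]
For a constant $A\ge1$ to be fixed below, we look for $\sigma$ in the closed convex set
\[
\mathcal K=\big\{\sigma\in L^1(\Sigma):\ 0\le\sigma\le\gamma(3\kappa\mathbf 1_{r<1}+A\Gamma)\big\},\qquad \Gamma=\eta\,r^{-4/3}e^{-(r-\xi)/4}.
\]
Given $\sigma\in\mathcal K$, put $m=W_\nu\sigma$, $\Phi=\int_\Sigma G_\Sigma\,m$ and $\psi=\eta-\Phi$, where $G_\Sigma$ is the Green function of the strip. Since $m\in L^q_{\rm loc}(\overline\Sigma)$ for some $q>2$, the function $\psi$ is $C^1$ up to the boundary.

\subsection{Estimates of the velocity}

\begin{lemma}\label{lem-vel}
Let $A\gamma\le1$ and $\sigma\in\mathcal K$. Then $|\nabla\Phi|\le C_*$ in $\Sigma$, with $C_*$ independent of $A$. For every $r_0\in(0,1)$, one has on $\{r\ge r_0\}$
\begin{equation}\label{vel}
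|\nabla\Phi|\le C(r_0)A\gamma(1+r)^{-1/12},\qquad|\Phi|+|\Phi_\xi|\le C(r_0)A\gamma\,\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{strip}, $|\nabla\Phi(\zeta)|\le C\int J(\zeta,\zeta')\,m(\zeta')\d\zeta'$, where
\[
J=\frac{\eta'}{|\zeta-\zeta'||\zeta-\overline{\zeta'}|}.
\]
This kernel is at most $C\kappa(\zeta')$ for $r'>2r$, at most $C\eta'/r^2$ for $r'<r/2$, and always at most $1/|\zeta-\zeta'|$. We treat three parts of $m$ separately.

(1) The first part is bounded by $C\gamma r^\gamma\kappa\mathbf 1_{r<1}$. Since $\gamma\int_0^1r^{\gamma-1}\d r=1$, it contributes at most $C$ everywhere. For $r\ge r_0$ it contributes at most $C(r_0)\gamma(1+r)^{-2}$.

(2) The second part is bounded by $CA\gamma r^\gamma\Gamma$. As $r-\xi\ge\eta^2/(2r)$ and $\gamma\le\frac1{12}$,
\[
r^\gamma\Gamma\le C(1+r)^{-1/12}f(\eta),\qquad f(\eta)=\eta^{-1/3}(1+\eta)^{-1}.
\]
Furthermore,
\[
\int_\R J\d\xi'\le C\Big(1+\log^+\frac{\eta'}{|\eta-\eta'|}\Big),
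\]
so $\int Jf(\eta')\d\zeta'\le C$ uniformly in $\zeta$. This handles the case $r\le1$, as well as the region $r'\ge r/2$ when $r\ge1$. For $r\ge1$, the region $r'<r/2$ contributes at most
\[
CA\gamma\,r^{-2}\int_{r'<r}\eta'f(\eta')\d\zeta'\le CA\gamma\,r^{-1/3}.
\]

(3) In $\mathcal D$ one has $r-\xi\ge H/12$, and so $m\le CA\gamma e^{-H/100}(H/|\zeta-iH|)^\gamma$. This part contributes at most $CA\gamma(1+r)^{-1}$.

These bounds prove the estimates of $\nabla\Phi$. Integrating along circles centered at the origin, starting from the nearest point of the lower wall, gives the estimate of $|\Phi|$.

The estimate of $\Phi_\xi$ is new only for $\eta\le1$. Regard $\Phi/\eta$ as a function on $\R\times\R^3$, radial in the second variable. It is locally bounded and solves $-\Delta(\Phi/\eta)=m/\eta$; the axis is a removable set. On $\{r\ge r_0/2,\ \eta\le2\}$, both $\Phi/\eta$ and $m/\eta$ are bounded by $C(r_0)A\gamma$. The interior gradient estimate finishes the proof.
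\end{proof}

\subsection{The linear problem for the vorticity}

\begin{proposition}\label{prop-g}
There are absolute constants $A$ and $\gamma_0$ with the following property. For $\gamma\le\gamma_0$ and $\sigma\in\mathcal K$, there is a unique solution $g\ge0$ of $\mathcal Lg=0$ in $\Sigma$ which vanishes continuously on $\partial\Sigma\setminus\{0\}$ and satisfies
\begin{equation}\label{g}
|g-\kappa\mathbf 1_{r<1}|\le\tfrac13A\,\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
We choose constants in the order $r_1,r_0,A,\gamma_0$, always with $A\gamma_0\le1$.

\step{Barriers near the edge.}
Let $E_\beta=r^\beta\theta(\pi-\theta)$ for $|\beta|\le\frac12$. Then
\[
r^\beta\sin\theta\le E_\beta\le\pi r^\beta\sin\theta,\qquad-\Delta E_\beta\ge r^{\beta-2},\qquad|\nabla E_\beta|\le Cr^{\beta-1}.
\]
Since $|\mathbf b|\le1+C_*$, there is an absolute $r_1<1$ such that
\begin{equation}\label{near}
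\mathcal LE_\beta\ge\tfrac12r^{\beta-2},\qquad|\mathcal L\kappa|\le\tfrac12r^{-7/3}\qquad\text{for }r\le r_1 .
\end{equation}

\step{A barrier for the wake.}
For $y>0$, set $\rho=(\xi^2+y^2)^{1/2}$, $\ell=\rho-\xi$, and
\[
B(\xi,y)=y\rho^{-j}e^{-k\ell},\qquad j=\tfrac43,\quad k=\tfrac7{15}.
\]
A direct computation gives
\[
\frac{B_\xi-B_{\xi\xi}-B_{yy}}{B}=\frac{k(1-2k)\ell+(3k-j)}{\rho}+\frac{j(1-2k)\ell+j(2-j)}{\rho^2}\ge\frac{\Lambda}{40},\qquad\Lambda:=\frac{1+\ell}{\rho}.
\]
Let $r_0\in(0,r_1)$. For $\rho\ge r_0/2$, using $y^2/\rho\le2\ell$, one also has
\[
|B_\xi|+|B_{yy}|\le C(r_0)\Lambda B,\qquad|B_{\xi y}|\le C(r_0)\Big(1+\frac1y\Big)\Lambda B,\qquad B_y\le\Big(1-\frac{ky^2}{\rho}\Big)\frac By .
\]
We use the stream function itself as the second variable, in the manner of von Mises, and put $\widetilde B=B(\xi,\psi)$. If $\gamma$ is small in terms of $A$ and $r_0$, then \eqref{vel} gives $0.9\eta\le\psi\le1.1\eta$ on $\{r\ge r_0\}$. Because $\mathbf b\cdot\nabla\psi=0$,
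\[
\mathcal L\widetilde B=\psi_\eta B_\xi-B_{\xi\xi}-|\nabla\psi|^2B_{yy}-2\psi_\xi B_{\xi y}-mB_y .
\]
By \eqref{vel}, the first four terms differ from $B_\xi-B_{\xi\xi}-B_{yy}$ by at most $C(r_0)A\gamma\Lambda B$. Outside $\mathcal D$ we have $m/\psi\le C(r_0)A\gamma/\rho$, so $mB_y\le C(r_0)A\gamma\Lambda B$. In $\mathcal D$ we have $k\psi^2/\rho\ge1$ since $H>30$, so $mB_y\le0$. Thus $\mathcal L\widetilde B\ge0$ on $\{r\ge r_0\}$ when $\gamma$ is small in terms of $A$ and $r_0$.

Moreover, there are absolute constants $c_0,C_0>0$, independent of $r_0$, such that
\[
\widetilde B\le C_0\Gamma\quad(r\ge r_0),\qquad c_0r^{-1/3}\sin\theta\le\widetilde B\le C_0r^{-1/3}\sin\theta\quad(r_0\le r\le1).
\]

\step{Matching of the barriers.}
For a constant $A_1>0$, let
\[
U=\kappa+E_{-1/3}+C_0A_1r_1^{-5/6}E_{1/2}.
\]
By \eqref{near}, $\mathcal LU\ge0$ for $r\le r_1$. On $r=r_1$ we have $U\ge A_1\widetilde B$. Fix $r_0$ so that $\pi C_0(r_0/r_1)^{5/6}\le c_0/2$, and then fix $A_1$ so large that $U\le A_1\widetilde B$ on $r=r_0$. The function
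\[
\overline g=\begin{cases}U,&r\le r_0,\\ \min\{U,A_1\widetilde B\},&r_0\le r\le r_1,\\ A_1\widetilde B,&r\ge r_1\end{cases}
\]
is a nonnegative supersolution in $\Sigma$. The function $\underline g=\kappa-r_1^{-2/3}E_{-1/3}$ is a subsolution for $r\le r_1$, and it is nonpositive on $r=r_1$.

All constants chosen so far are absolute. We may therefore fix $A$ so that every $g$ with $0\le g\le\overline g$ in $\Sigma$, and $g\ge\underline g$ for $r\le r_1$, satisfies \eqref{g}. Finally we fix $\gamma_0$ as required in the previous step.

\step{Existence and uniqueness.}
Solve $\mathcal Lg_n=0$ in $\Sigma\cap\{1/n<r<n\}$, with $g_n=\kappa$ on $r=1/n$ and $g_n=0$ on the rest of the boundary. By the maximum principle, $g_n$ lies between the barriers. Local $W^{2,q}$ estimates (see \cite[Chapter 9]{GT}) allow us to pass to the limit along a subsequence.

If $g$ and $g'$ both satisfy \eqref{g}, then $g-g'$ tends to zero at infinity and is $O(r^{2/3}g)$ near the origin. The maximum principle gives $|g-g'|\le\varepsilon g$ for every $\varepsilon>0$. Hence $g=g'$.
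\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}

Let $\Pi$ be the Poisson kernel of $\Sigma$ at the origin, given by \eqref{Pi}, and set
\[
\mathfrak k(\sigma)=\int_\Sigma\Pi\,W_\nu\,\sigma\d\zeta=\Phi_\eta(0).
\]
For the function $g$ of Proposition \ref{prop-g}, $\mathfrak k(g)$ is finite. By \eqref{g},
\[
\mathfrak k(g)\ge\frac1\pi\int_{B_1^+}r^\gamma\kappa^2\d\zeta-CA=\frac1{2\gamma}-CA\ge\frac1{3\gamma},
\]
after decreasing $\gamma_0$. Consequently $\mathcal T\sigma=g/\mathfrak k(g)$ defines a map of $\mathcal K$ into itself.

Fix $\gamma$ and $\nu$. The functions $g$ are locally equicontinuous on $\overline\Sigma\setminus\{0\}$ and have a common integrable majorant. Thus $\mathcal T(\mathcal K)$ is relatively compact in $L^1(\Sigma)$. If $\sigma_n\to\sigma$ in $\mathcal K$, then $\mathbf b_n\to\mathbf b$ pointwise and boundedly. The uniqueness in Proposition \ref{prop-g} gives $g_n\to g$, and dominated convergence gives $\mathfrak k(g_n)\to\mathfrak k(g)$. So $\mathcal T$ is continuous, and Schauder's theorem provides a fixed point $\sigma$. It satisfies $\mathcal L\sigma=0$ and $\mathfrak k(\sigma)=1$. Hence $\psi_\eta(0)=0$, and $(\psi,\sigma)$ solves \eqref{layer}.

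We return to the original variables. Elliptic regularity shows that $\u^\nu$ is smooth away from the two corners. Since $\Omega_\delta$ is simply connected, the vorticity equation yields a pressure, and \eqref{NS} holds with \eqref{slip} on all walls. Condition \eqref{M} holds with $M=0$, because $\sigma$ vanishes on $\partial\Sigma\setminus\{0\}$ and at infinity.

Next, $|\u^\nu-\u^0|=|\nabla\Phi|\,|\u^0|$, so the first estimate in \eqref{main2} follows from Lemma \ref{lem-vel}. For the second,
\[
\nu\int_{\Omega_\delta}|\omega^\nu|^2\d z=\nu^{1-\gamma}\int_\Sigma W_\nu\sigma^2\d\zeta\le C\nu^{1-\gamma}.
\]
Indeed, $\gamma^2\int_{B_1^+}r^\gamma\kappa^2\le C$, and the contribution of $\mathcal D$ is exponentially small. The integral of $r^\gamma\Gamma^2$ is bounded over $r<1$, and over a dyadic annulus $r\sim R\ge1$ it is at most $CR^{\gamma-1/6}$, which is summable.

In particular $\omega^\nu\in L^2(\Omega_\delta)$, and Lemma \ref{lem-G}(2) applies at both corners. At the edge, the coefficient of the singular function is a multiple of $\psi_\eta(0)=0$. Therefore $\u^\nu\in H^1$ on bounded sets. Finally, $\u^0\in L^3(\Q)$, and $\u^\nu\to\u^0$ in this space by dominated convergence. This proves the theorem with $\delta_0=\pi\gamma_0/2$. \qed

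\section{Appendix: The Laplace equation in a sector, a half-plane and a strip}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We first recall two results for corner domains.

\begin{lemma}[{\cite[Sections 4.3 and 4.4]{Gr}}]\label{lem-G}
\leavevmode
\begin{enumerate}
\item[(1)] If $P$ is a polygon and $f\in H^2(P)\cap H^1_0(P)$, then $\|\nabla^2f\|_{L^2(P)}=\|\Delta f\|_{L^2(P)}$.
\item[(2)] Let $f\in H^1$ vanish on the faces of a sector of angle $\Theta<2\pi$, and let $\Delta f\in L^2$. If $\Theta<\pi$, then $f\in H^2$ near the vertex. If $\Theta>\pi$, there is a constant $K$ such that $f-K|z|^{\pi/\Theta}\sin(\frac\pi\Theta\arg z)\in H^2$ near the vertex.
\end{enumerate}
\end{lemma}

For the half-plane we use the notation of the proof of Proposition \ref{prop-T}.

\begin{lemma}
The Green function of the upper half-plane is
\[
G(\zeta_1,\zeta_2)=\frac1{4\pi}\log\frac{c-\cos(\theta_1+\theta_2)}{c-\cos(\theta_1-\theta_2)} .
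\]
The product $D$ of the numerator and the denominator satisfies
\begin{equation}\label{D}
D=c^2-2cx_1x_2+x_1^2+x_2^2-1=s^2(1-x_1^2)+(cx_1-x_2)^2\ge(c-1)^2 .
\end{equation}
Moreover,
\begin{equation}\label{dG}
r_1\partial_{r_1}G=-\frac{s\sin\theta_1\sin\theta_2}{2\pi D},\qquad\partial_{\theta_1}G=\frac{(cx_1-x_2)\sin\theta_2}{2\pi D},
\end{equation}
and
\begin{equation}\label{mean}
\frac2{\pi R}\int_0^\pi G(Re^{i\theta},\zeta_2)\sin\theta\d\theta=\frac{\kappa_2}{\pi}\min\Big\{1,\frac{r_2^2}{R^2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula is $\frac1{2\pi}\log\big(|\zeta_1-\overline{\zeta_2}|/|\zeta_1-\zeta_2|\big)$ written in polar coordinates. Expanding the product and differentiating give \eqref{D} and \eqref{dG}. Formula \eqref{mean} is read off from the first term of the series
\[
G=\frac1\pi\sum_{n\ge1}\frac1n\Big(\frac{\min\{r_1,r_2\}}{\max\{r_1,r_2\}}\Big)^n\sin n\theta_1\sin n\theta_2 .\qedhere
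\]
\end{proof}

\begin{lemma}
In the strip $\Sigma=\{0<\eta<\frac\pi{2\nu}\}$ one has, uniformly in $\nu\le1$,
\begin{equation}\label{strip}
|\nabla_\zeta G_\Sigma(\zeta,\zeta')|\le\frac{C\eta'}{|\zeta-\zeta'||\zeta-\overline{\zeta'}|}.
\end{equation}
The Poisson kernel at the origin satisfies
\begin{equation}\label{Pi}
\Pi=-\frac\nu\pi\operatorname{Im}\coth\nu\zeta,\qquad0\le\Pi\le C\kappa,\qquad\Pi=\frac\kappa\pi\big(1+O(r^2)\big)\quad\text{for }r\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $G_\Sigma=\frac1{2\pi}\log\big|\sinh\nu(\zeta-\overline{\zeta'})/\sinh\nu(\zeta-\zeta')\big|$. Differentiation gives \eqref{Pi} and
\[
|\nabla_\zeta G_\Sigma|=\frac{\nu\sin2\nu\eta'}{2\pi\,|\sinh\nu(\zeta-\zeta')|\,|\sinh\nu(\zeta-\overline{\zeta'})|}.
\]
The first factor in the denominator is bounded below by a multiple of $\nu|\zeta-\zeta'|$. If $\nu\eta'\le\frac\pi4$, the second is bounded below by a multiple of $\nu|\zeta-\overline{\zeta'}|$. Otherwise it is bounded below by a multiple of $\nu|\xi-\xi'|+\sin2\nu\eta'$. In both cases \eqref{strip} follows.
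\end{proof}

\end{document}
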